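\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}
\newcommand{\m}{\mathsf m}
\newcommand{\bd}{\bm\cdot}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Out}{Out}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak \hfill $\Box$\medbreak}

\begin{document}

\title{\bf The Small Davenport Constant of Symmetric Groups and Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group with small Davenport constant $\dd(G)$ and largest element order $\m(G)$. We prove an upper bound for $\dd(G)$, valid for arbitrary $G$, whose main term is $\m(G)$. It gives $\dd(G)\sim\m(G)$, with a power saving in the error, for the symmetric groups, the alternating groups and the simple groups of Lie type of bounded rank other than $\PSL_2(p)$. In particular, $\dd(S_n)$ is asymptotic to Landau's function. For the excluded family we prove that $\dd(\PSL_2(p))=3(p-1)/2$ for all sufficiently large primes $p$.
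\end{abstract}

\section{Introduction}

A \emph{sequence} over a finite multiplicative group $G$ is a finite multiset of elements of $G$. It is \emph{product-one} if its terms multiply to $1$ in some order, and \emph{product-one free} if none of its nonempty subsequences is product-one. The \emph{small Davenport constant} $\dd(G)$ is the greatest length of a product-one free sequence over $G$. Let $\m(G)$ be the largest order of an element of $G$. Repeating one element shows that
\[
\dd(G)\ge \m(G)-1.
\]

For abelian groups, van Emde Boas and Kruyswijk \cite{EK} showed that this is correct up to a factor $1+\ln(|G|/\m(G))$. For non-abelian groups, the general upper bounds have been expressed in terms of $|G|$. Let $G$ be non-cyclic, with least prime divisor $p$ of $|G|$. Olson and White \cite{OW} proved that $\dd(G)\le |G|/2$, and Grynkiewicz \cite{Gr} that $\dd(G)<2|G|/p$. Gao, Li and Peng \cite{GLP} obtained $\dd(G)\le |G|/p+9p^2-10p$ and conjectured the sharp form $|G|/p+p-2$, which was proved by Qu, Li and Teeuwsen \cite{QLT}. If $G$ has no cyclic subgroup of index $p$, this improves to $|G|/p-1$ (see \cite[Lemma 2.1]{Qu}). Exact values are known for several families of metacyclic groups and $p$-groups; see, for example, \cite{Bass,Vo}.

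For the symmetric group these bounds give about $n!/2$, whereas $\m(S_n)$ is Landau's function $g(n)$, which satisfies $\ln g(n)\sim\sqrt{n\ln n}$ \cite{La}. We know of no earlier asymptotic formula for $\dd(S_n)$, or for $\dd(G)$ on any infinite family of non-abelian simple groups. We obtain such formulas from a general bound with main term $\m(G)$. Put
\[
\nu(G)=\max_{N\trianglelefteq H\le G}\sqrt{\m(N)\,\m(H/N)}.
\]
For abelian $G$ this is the geometric mean of the two largest invariant factors. Let $\theta(G)$ be the largest diameter of a connected undirected Cayley graph of a non-abelian simple section of $G$, with $\theta(G)=1$ if $G$ is solvable. Writing $\log$ for the logarithm to base $2$, put
\[
L(G)=\bigl(\theta(G)\log|G|\bigr)^{\log\log|G|}.
\]

\begin{thm}\label{main}
There is an absolute constant $c$ with the following property. If $G$ is a finite group of order at least $4$, then every product-one free sequence $S$ over $G$ has a subsequence $x_1\bd\ldots\bd x_t$ such that
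\[
t\ge |S|-\nu(G)L(G)^c\qquad\text{and}\qquad \sum_{i=1}^t\frac1{\ord(x_i)}<1 .
\]
In particular, $\m(G)-1\le \dd(G)\le \m(G)-1+\nu(G)L(G)^c$.
\end{thm}

\begin{thm}\label{sym}
Let $\varepsilon>0$, and let $G$ be $S_n$ or $A_n$. Then
\[
\dd(G)=\m(G)+O_\varepsilon\bigl(\m(G)^{1/\sqrt2+\varepsilon}\bigr).
\]
In particular, $\dd(S_n)/g(n)\to1$ as $n\to\infty$.
\end{thm}

\begin{thm}\label{lie}
Let $\varepsilon>0$, and let $G$ be a finite simple group of Lie type of untwisted rank $r$ which is not $\PSL_2(p)$ for a prime $p$. Then
\[
\dd(G)=\m(G)+O_{r,\varepsilon}\bigl(\m(G)^{3/4+\varepsilon}\bigr).
\]
\end{thm}

The exception is necessary, since $\m(\PSL_2(p))=p$ for odd $p$.

\begin{thm}\label{psl}
For every sufficiently large prime $p$ we have $\dd(\PSL_2(p))=\frac{3(p-1)}2$.
\end{thm}

The parameter $\nu(G)$ reflects a real obstruction. Let $N\trianglelefteq H\le G$, let $x\in N$ have order $a$, and let $y\in H$ have order $b$ modulo $N$. Then $a-1$ copies of $x$ and $b-1$ copies of $y$ form a product-one free sequence. Therefore
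\[
\dd(G)\ge 2\nu(G)-2 .
\]

Our proofs use consequences of the classification of finite simple groups. They do not cover classical groups over $\mathbb F_q$ of unbounded rank $r$, because the general diameter bound $q^{O(r\log^2r)}$ of \cite{HMPQ} exceeds $\m(G)$. We expect the conclusion to hold for these groups too.

\begin{conj}
As $G$ runs through the non-abelian finite simple groups other than the groups $\PSL_2(p)$, we have $\dd(G)/\m(G)\to1$.
\end{conj}

\section{Preliminaries}

We write $S\bd T$ for the union of two sequences as multisets, and $g^{[k]}$ for $k$ copies of $g$. Subsequences of $S$ are \emph{disjoint} if their union is a subsequence of $S$. Let $\Pi^*(S)$ be the set of all products, in any order, of subsequences of $S$, including the empty product $1$. If $g^{-1}\in\Pi^*(S)$, then $S\bd g$ is not product-one free.

In Sections 2 and 3 we fix $G$ with $|G|\ge4$ and write $\ell=\log|G|$, $\nu=\nu(G)$, $\theta=\theta(G)$ and $L=L(G)$. Implied constants in these sections are absolute. Note that $L\ge\ell\ge2$ and $\m(G)\le\nu^2$. For $N\trianglelefteq H\le G$,
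\begin{equation}\label{nu}
\text{if one of $\m(N)$, $\m(H/N)$ exceeds $\nu$, then the other is less than $\nu$.}
\end{equation}

Let $X$ generate $H$. The \emph{$X$-length} $|h|$ of $h\in H$ is the least length of a word in $X\cup X^{-1}$ with value $h$. Its maximum is $\diam(H,X)$, and $\diam(H)=\max_X\diam(H,X)$. In $\diam(H/N,X)$ we use the image of $X$. A minimal generating set of a group $A$ has at most $\log|A|$ elements, so
\begin{equation}\label{ab}
\diam(A)\le \m(A)\log|A|\quad\text{if $A$ is abelian.}
\end{equation}
The commutator subgroup of $H$ is $H'$. A direct product of non-abelian simple groups is called \emph{semisimple}.

\begin{lem}\label{known}
Let $H$ be a section of $G$.
\begin{itemize}
\item[\rm(i)] {\rm\cite{Gl}} If $H$ is solvable, its derived length is $O(\log\ell)$.
\item[\rm(ii)] {\rm\cite[Theorem 1.1]{Do}} If $H$ is semisimple, then $\diam(H)=O(\ell^4\theta)$.
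\item[\rm(iii)] $H$ has a normal series whose factors are solvable or semisimple, with $O(\log\ell)$ semisimple factors.
\end{itemize}
\end{lem}

Part (iii) follows from \cite[Theorem 5.6]{FLP}, by which a permutation group of degree $k$ has such a series with at most $\log_5k$ semisimple factors. Indeed, $H$ modulo its solvable radical permutes the at most $\ell$ simple factors of its socle. The kernel of this action is solvable modulo the socle, since simple groups have solvable outer automorphism groups.

The next lemma uses the method of Eberhard, Maini, Sabatini and Tracey \cite[Sections 2 and 3]{EMST}.

\begin{lem}\label{series}
There is a number $\lambda=L^{O(1)}$ with the following property. If $X$ generates $H\le G$, then $H$ has a series of normal subgroups
\[
H=H_0\ge H_1=H'\ge H_2\ge\dots\ge H_t=1,\qquad t\le\ell+1,
\]
such that each $H_i$ is generated by at most $\ell$ elements of $X$-length at most $\lambda$, and each $H_i/H_{i+1}$ is abelian or has diameter at most $\lambda$. Moreover, with $\delta=2\ell^2\lambda^2\nu$:
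\begin{itemize}
\item[\rm(a)] if $\m(H/H_i)\le\nu$, then $\diam(H/H_i,X)\le\delta$;
\item[\rm(b)] if $\m(H_i)\le\nu$, then every element of $H_i$ has $X$-length at most $\delta$.
\end{itemize}
\end{lem}

\pf For $i\ge1$ with $H_i\ne1$, put $H_{i+1}=H_i'$ if $H_i$ is not perfect. Otherwise let $H_{i+1}$ be the intersection of the maximal normal subgroups of $H_i$, so that $H_i/H_{i+1}$ is semisimple. Call these steps derived and perfect, respectively. The step from $H_0$ to $H_1$ counts as derived.

Let $(R_j)$ be a descending series as in Lemma \ref{known}(iii). At a perfect step, take $j$ maximal with $H_i\le R_j$. The image of $H_i$ in $R_j/R_{j+1}$ is a nontrivial perfect normal subgroup. Hence this factor and the image are semisimple, and $H_{i+1}\le R_{j+1}$. Thus there are $O(\log\ell)$ perfect steps. By Lemma \ref{known}(i) there are $O(\log^2\ell)$ derived steps.

Suppose that $H_i$ has generators of length at most $s$, where $s\ge\ell$. At a perfect step, Schreier's lemma gives generators of $H_{i+1}$ of length at most $(2\diam(H_i/H_{i+1})+1)s=O(\ell^4\theta s)$. At a derived step, conjugate the commutators of the generators by all elements of length at most $j$, and let $N_j$ be the group that these conjugates generate. We have $N_j=N_{j+1}$ for some $j\le\ell$. Then $N_j$ is normal in $H$, and so equals $H_i'$. This gives generators of length at most $4s+2\ell\le6s$. All the lengths are therefore at most
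\[
\ell\cdot 6^{O(\log^2\ell)}(\ell\theta)^{O(\log\ell)}=L^{O(1)}.
\]
Passing to minimal generating sets proves the first assertion.

By \eqref{ab}, each factor involved in (a) or (b) has diameter at most $\lambda\ell\nu$. Its elements thus have representatives of $X$-length at most $\lambda^2\ell\nu$. Adding over at most $2\ell$ factors proves (a) and (b). \qed

A \emph{block for $H$} is a sequence of at most $\ell$ terms that generate $H$.

\begin{lem}\label{blocks}
Let $S$ be a sequence over $G$ and let $K$ be a positive integer. There is a subgroup $H$ such that $S$ contains $K$ disjoint blocks for $H$, and at most $K\ell^2$ terms of $S$ lie outside $H$.
\end{lem}

\pf Repeatedly remove a minimal subsequence that generates the same group as all the terms still present. This subsequence is eventually empty. The groups generated form a descending chain with at most $\ell+1$ distinct members. Let $H$ be the first to occur $K$ times. At most $K\ell$ blocks are removed before its first occurrence, and all other terms lie in $H$. \qed

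In particular, if $S$ is product-one free and $H=1$, then $|S|\le K\ell^2$. The following lemma rests on the standard passage from diameter to expansion (compare \cite{BSz}).

\begin{lem}\label{cover}
Let $H\le G$, let $\mathcal C$ be a set of cyclic subgroups of $H$, and let $\Delta\ge1$. Let $R$ be a union of $\lceil12\Delta\ell^2\rceil$ blocks for $H$. Suppose that, for each of these blocks $X$, every element of $H'$ has $X$-length at most $\Delta$, and $\diam(H/H'C,X)\le\Delta$ for all $C\in\mathcal C$. Then $\Pi^*(R)C=H$ for all $C\in\mathcal C$.
\end{lem}

\pf For nonempty $A\subseteq H$ put
\[
\Phi(A)=\sum_{C\in\mathcal C}\Bigl(\frac{|H|}{|AC|}-1\Bigr).
\]
Fix $X$ and $C$, and put $\alpha=|AC|/|H|$. Choose a transversal $Y$ of the normal subgroup $H'C$ consisting of elements of length at most $\Delta$. Let $w$ be uniformly distributed on $YH'$. Then $|w|\le2\Delta$, and for each $h\in H$ the coset $whC$ is uniformly distributed on $H/C$. Hence the mean of $|wAC\setminus AC|$ is $\alpha(1-\alpha)|H|$.

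The function $w\mapsto|wAC\setminus AC|$ is subadditive and invariant under inversion. So some term $g$ of $X$ satisfies
\[
|gAC\setminus AC|\ge\frac{\alpha(1-\alpha)|H|}{2\Delta}.
\]
Replacing $A$ by $A\cup gA$ at most doubles $\alpha$. It therefore decreases $1/\alpha-1$ by at least $(1/\alpha-1)/(4\Delta)$. No summand of $\Phi$ increases when $A$ grows. Summing over $C$ and averaging over the terms of $X$, we find a term $g$ with
\[
\Phi(A\cup gA)\le\Bigl(1-\frac1{4\Delta\ell}\Bigr)\Phi(A).
\]
Start with $A=\{1\}$ and use each block once. We end with $A\subseteq\Pi^*(R)$ and $\Phi(A)\le|H|^2e^{-3\ell}<1/|H|$. This forces $\Phi(A)=0$. \qed

Taking $\mathcal C$ to consist of the trivial subgroup, and using one further term, gives the next lemma.

\begin{lem}\label{few}
If $1\ne H\le G$ and $\Delta\ge1$, then a product-one free sequence contains at most $\lceil12\Delta\ell^2\rceil$ disjoint blocks $X$ for $H$ with $\diam(H,X)\le\Delta$.
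\end{lem}

The main term of Theorem \ref{main} comes from the following coset count, which develops Claim 1 of \cite{GLP}.

\begin{lem}\label{cross}
Let $R_1\bd R_2\bd x_1\bd\ldots\bd x_t$ be a product-one free sequence over $H$. Suppose that $\Pi^*(R_1)C=\Pi^*(R_2)C=H$ whenever $C$ is conjugate in $H$ to some $\langle x_j\rangle$. Then $\sum_j1/\ord(x_j)<1$.
\end{lem}

\pf Put $A_0=\Pi^*(R_1)$ and $A_j=A_{j-1}\cup A_{j-1}x_j$. Fix $j$ and let $C=\langle x_j\rangle$. The set $A_{j-1}$ meets every left coset of $C$.

Suppose that it contains a whole coset $yC$. The set $Cy^{-1}$ is a left coset of $yCy^{-1}$, so it contains some $z\in\Pi^*(R_2)$. Then
\[
x_j^{-1}\in C=zyC\subseteq\Pi^*(R_1\bd R_2\bd x_1\bd\ldots\bd x_{j-1}),
\]
a contradiction.

Thus $A_{j-1}$ meets every left coset of $C$ in a nonempty proper subset, and right multiplication by $x_j$ produces a new element in each coset. Hence $|A_j|\ge|A_{j-1}|+|H|/\ord(x_j)$. Since $|A_0|\ge1$ and $|A_t|\le|H|$, the lemma follows. \qed

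\begin{lem}\label{refl}
Any $2\lceil\ell\rceil$ reflections in a dihedral group of order at most $2^\ell$ contain a nonempty product-one subsequence.
\end{lem}

\pf Write the reflections as $z^{a_i}w$, where $z$ generates the rotations and $w$ is a reflection. Put $t=\lceil\ell\rceil$. As $\binom{2t}t\ge2^t>\ord(z)$, two different sets of $t$ indices give the same sum of the $a_i$ modulo $\ord(z)$. Delete the common indices and take terms alternately from the two sets. The product is $1$, since $z^awz^bw=z^{a-b}$. \qed

Finally, we need a form of the well-known relation between diameter and spectral gap (compare \cite{AM}).

\begin{lem}\label{vector}
Let $X$ be a block for $H\le G$ and let $0<\eta\le1$. If $\diam(H,X)>4\ell^2/\eta$, then $H$ has a nontrivial irreducible unitary representation $\rho$ with a unit vector $v$ such that $\|\rho(x)v-v\|\le\eta$ for all terms $x$ of $X$.
\end{lem}

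\pf Suppose not. Then $\sum_{x}\|xv-v\|^2\ge\eta^2\|v\|^2$ in every unitary representation without nonzero fixed vectors. Put $\alpha=\eta/(2\sqrt\ell)$, and consider $f(h)=(1+\alpha)^{-|h|}$ in the left regular representation. We have $\|xf-f\|\le\alpha\|f\|$ for each term $x$. Hence the component $f_0$ of $f$ orthogonal to the constants satisfies $\|f_0\|^2\le\|f\|^2/4$. For every $g\in H$ it follows that
\[
\tfrac12\le\|f\|^2-2\|f_0\|^2\le\langle gf,f\rangle\le|H|(1+\alpha)^{-|g|}\le2^{\ell-\alpha|g|}.
\]
Thus $|g|\le(\ell+1)/\alpha\le4\ell^2/\eta$, a contradiction. \qed

\section{Proof of the Main Theorem}

With $\lambda$ and $\delta$ as in Lemma \ref{series}, put
\[
\eta=\frac1{100\ell\delta},\qquad \Delta=\frac{4\ell^2}\eta=\nu L^{O(1)}.
\]
We first show that a diameter greater than $\Delta$ forces a large cyclic or dihedral quotient. For diameters at least a fixed power of the group order, related structure theorems were proved by Breuillard and Tointon \cite{BT}. For $S_n$ we need a much lower threshold.

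\begin{lem}\label{structure}
Let $X$ be a block for $H\le G$ with $\diam(H,X)>\Delta$. Then some term of $X$ has order greater than $\nu$ modulo $H'$, or $H$ has a dihedral quotient with more than $\nu$ rotations.
\end{lem}

\pf Take $\rho$ and $v$ from Lemma \ref{vector}, and let $V$ be the space of $\rho$. Then $\|\rho(h)v-v\|\le\eta|h|$ for all $h\in H$. Let $N=H_i$ be the last member of the series in Lemma \ref{series} on which $\rho$ is nontrivial. Choose generators $b_1,\dots,b_s$ of $N$ of length at most $\lambda$, with $s\le\ell$.

The normal subgroup $N$ fixes no nonzero vector, so the mean of $\rho(b)v$ over $b\in N$ is zero. Thus $\|\rho(b)v-v\|\ge1$ for some $b\in N$. As $\rho$ is trivial on $H_{i+1}$, we get
\[
\diam(N/H_{i+1})\ge\frac1{\eta\lambda}>\lambda\ell\nu.
\]
Hence $N/H_{i+1}$ is abelian, and $\m(N)>\nu$ by \eqref{ab}. Now \eqref{nu} and Lemma \ref{series}(a) give $\diam(H/N,X)\le\delta$.

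By Clifford's theorem, $V=\bigoplus_{\chi\in\Omega}V_\chi$, where $\Omega$ is one $H$-orbit of nontrivial linear characters of $N$ and the eigenspaces $V_\chi$ have equal dimensions. Write $v=\sum v_\chi$ accordingly. Define $a(\chi)\in(-\frac12,\frac12]^s$ by $\chi(b_j)=\exp(2\pi\mathrm i\,a_j(\chi))$. Call $\chi\in\Omega$ \emph{slow} if $|a_j(\chi)|\le1/(4\nu)$ for all $j$.

\medskip
{\bf Claim 1:} Every $V_\chi$ is a line, and at most $|\Omega|/(25\ell)$ characters in $\Omega$ are not slow.

Let $Q=\sum_\chi v_\chi v_\chi^*$. This operator is the mean of $\rho(b)vv^*\rho(b)^{-1}$ over $b\in N$. Let $\|\cdot\|_1$ be the trace norm. For unit vectors we have $\|v'v'^*-vv^*\|_1\le2\|v'-v\|$. Since $N$ is normal, averaging gives $\|\rho(x)Q\rho(x)^{-1}-Q\|_1\le2\eta$ for each term $x$ of $X$. Also $Q$ commutes with $\rho(N)$, so $\|\rho(h)Q\rho(h)^{-1}-Q\|_1\le2\eta\delta$ for all $h\in H$. Averaging over $h$ and applying Schur's lemma, we obtain
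\[
\Bigl\|Q-\frac{I}{\dim V}\Bigr\|_1\le2\eta\delta=\frac1{50\ell}.
\]
The rank of $Q$ is at most $|\Omega|$. If $\dim V\ge2|\Omega|$, the left side would be at least $\frac12$. So the $V_\chi$ are lines, and
\begin{equation}\label{unif}
\sum_{\chi\in\Omega}\Bigl|\,\|v_\chi\|^2-\frac1{|\Omega|}\Bigr|\le\frac1{50\ell}.
\end{equation}
If $\chi$ is not slow, then $|\chi(b_j)-1|\ge4|a_j(\chi)|>1/\nu$ for some $j$. Therefore
\[
\sum_{\chi\text{ not slow}}\|v_\chi\|^2\le\nu^2\sum_{j=1}^s\|\rho(b_j)v-v\|^2\le\ell(\nu\eta\lambda)^2\le\frac1{50\ell}.
\]
Together with \eqref{unif}, this proves the claim.

\medskip
{\bf Claim 2:} There is a linear character $\chi_0$ of $N$, of order $k\ge4\nu$, such that every slow character generates $\langle\chi_0\rangle$ and equals $\chi_0^e$ for some integer $e$ with $1\le|e|\le\sqrt k/4$.

Let $\chi,\chi'$ be slow and let $j\ne j'$. The abelian group $\langle\rho(b_j),\rho(b_{j'})\rangle$ is a section of $G$ and an extension of one cyclic group by another. So its order $n$ is at most $\nu^2$. The pairs of real arguments that define its characters on these two generators form a lattice containing $\Z^2$ with index $n$. Hence
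\[
a_j(\chi)a_{j'}(\chi')-a_{j'}(\chi)a_j(\chi')\in\tfrac1n\Z.
\]
This number has absolute value at most $1/(8\nu^2)$, so it is zero.

The nonzero rational vectors $a(\chi)$, for slow $\chi$, thus lie on one line and generate a cyclic group $\Z a_0$. Since $a_0$ is an integer combination of them, it defines a character $\chi_0$ in the group generated by the slow characters. If $a(\chi)=ea_0$, then $\chi=\chi_0^e$. All members of $\Omega$ have the same order. So all slow characters generate the same subgroup of $\langle\chi_0\rangle$, and this subgroup contains $\chi_0$.

Let $k$ be the order of $\chi_0$. Some coordinate of $a_0$ has absolute value at least $1/k$, whence $1\le|e|\le k/(4\nu)$. As $k\le\m(G)\le\nu^2$, the claim follows.

\medskip
Now fix $h\in H$ and put $r=\lfloor\ell\rfloor+1$. By Claim 1 there is $\chi\in\Omega$ such that $\chi,\chi^h,\dots,\chi^{h^r}$ are all slow. Let $e_0,\dots,e_r$ be their exponents from Claim 2. We have $\chi^h=\chi^u$ for some integer $u$, so $e_{j+1}\equiv ue_j\pmod k$ and $e_j^2\equiv e_{j-1}e_{j+1}\pmod k$. Both sides of the last congruence have absolute value at most $k/16$, so they are equal.

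Thus $e_0,\dots,e_r$ is a geometric progression of nonzero integers. If its ratio is $y/z$ in lowest terms, then $z^r\mid e_0$ and $y^r\mid e_r$. Since $2^r>k$, the ratio is $\pm1$. Hence $h$ acts on $\langle\chi_0\rangle$ trivially or by inversion. This holds for every $h$, so $\dim V=|\Omega|\le2$.

\medskip
{\bf Case 1.} $\dim V=1$. Some term $x$ of $X$ has $0<|\rho(x)-1|\le\eta$. The order of $\rho(x)$, and hence that of $xH'$, is at least $4/\eta>\nu$.

{\bf Case 2.} $\dim V=2$. Then $\Omega=\{\chi,\chi^{-1}\}$, and $H$ permutes the two eigenlines transitively. The image of $H$ in $\mathrm{PGL}_2(\mathbb C)$ is therefore dihedral. Its rotation group contains a copy of $\chi^2(N)$, which has order at least $k/2>\nu$. \qed

{\bf Proof of Theorem \ref{main}.} Put
\[
K_0=\lceil12\Delta\ell^2\rceil,\qquad K_1=\lfloor(K_0+1)\ell^2\rfloor+1,\qquad K=2\lceil\ell\rceil K_1 .
\]
Then $2K_0\le K=\nu L^{O(1)}$.

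\medskip
{\bf Claim 3:} If $N\le G$ and $\m(N)\le\nu$, then $\dd(N)<K_1$.

Apply Lemma \ref{blocks}, with $K_0+1$ blocks, to a product-one free sequence over $N$. The resulting group $H\le N$ has diameter at most $\delta\le\Delta$ by Lemma \ref{series}(b). Lemma \ref{few} forces $H=1$, and the claim follows.

\medskip
{\bf Claim 4:} If a product-one free sequence over $G$ contains $K$ disjoint blocks for a group $H\ne1$, then some term of these blocks has order greater than $\nu$ modulo $H'$.

By Lemma \ref{few}, one of the blocks $X$ has $\diam(H,X)>\Delta$. If the claim fails, Lemma \ref{structure} gives a dihedral quotient $H/N$ with more than $\nu$ rotations. Then $\m(N)<\nu$ by \eqref{nu}. Each block has a term that maps to a reflection. Divide these $K$ terms into $K_1$ parts of length $2\lceil\ell\rceil$. By Lemma \ref{refl}, each part has a nonempty subsequence with a product in $N$. By Claim 3, some of these $K_1$ products multiply to $1$. This gives a nonempty product-one subsequence, a contradiction.

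\medskip
Let $S$ be product-one free. First apply Lemma \ref{blocks}, with $K$ blocks, to the terms of order at most $\nu$. By Claim 4 the resulting group is trivial, so there are at most $K\ell^2$ such terms.

Next apply the same lemma to $S$, obtaining a group $H$. If $H=1$, then $|S|\le K\ell^2$ and we take $t=0$. Otherwise $\m(H/H')>\nu$ by Claim 4, so $\m(H')<\nu$. By Lemma \ref{series}(b), all elements of $H'$ have length at most $\delta$ with respect to every block for $H$.

Let $\mathcal C$ be the set of cyclic subgroups of $H$ of order greater than $\nu$. For $C\in\mathcal C$ we have $\m(H'C)>\nu$, so $\diam(H/H'C)\le\ell\nu$ by \eqref{nu} and \eqref{ab}. Form disjoint subsequences $R_1,R_2$ of $S$, each from $K_0$ blocks for $H$. Lemma \ref{cover} gives $\Pi^*(R_1)C=\Pi^*(R_2)C=H$ for all $C\in\mathcal C$.

Let $x_1,\dots,x_t$ be the remaining terms of $S$ that lie in $H$ and have order greater than $\nu$. Then
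\[
|S|-t\le2K\ell^2+2K_0\ell=\nu L^{O(1)},
\]
and $\sum1/\ord(x_j)<1$ by Lemma \ref{cross}. The last inequality implies $t\le\m(G)-1$, which completes the proof. \qed

\section{Proofs of Theorems \ref{sym}, \ref{lie} and \ref{psl}}

For the first two theorems it remains to estimate $\nu(G)$ and $L(G)$.

\begin{lem}\label{nusym}
As $n\to\infty$ we have $\ln\nu(S_n)\le(1/\sqrt2+o(1))\sqrt{n\ln n}$.
\end{lem}

\pf Let $N\trianglelefteq H\le S_n$, let $x\in N$ have order $a$, and let $y\in H$ have order $b$ modulo $N$. We may assume that $H=N\langle y\rangle$, and we must bound $\ln(ab)$.

Each of $a,b$ divides the order of a permutation. So its prime power divisors are at most $n$, and its distinct prime divisors have sum at most $n$. Call a prime \emph{large} if it exceeds $\sqrt n$. A large prime divides each of $a,b$ at most once. The other primes contribute at most $2\pi(\sqrt n)\ln n=O(\sqrt n)$ to $\ln(ab)$.

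We use two standard facts. First, a maximal chain of block systems of a transitive group of degree $k$ yields primitive groups, its \emph{components}, whose degrees have product $k$. Every composition factor of the group occurs in a component. Second, for large $n$, a primitive group of degree $k\le n$ with a composition factor of large prime order is affine. That is, it lies in $\AGL_e(r)$ with $r$ prime and $k=r^e$. Indeed, otherwise its socle is $T^e$, with $T$ non-abelian simple and $e\le\log k$, by the O'Nan--Scott theorem. The quotient by the socle embeds in $\Out(T)\wr S_e$. Since $T$ embeds in $S_k$, the prime divisors of $|\Out(T)|$ are $O(\log k)$; see the tables in \cite[Sections 5.1 and 5.2]{KL}.

Fix a positive integer $J$ and put $Y=J\sqrt{n\ln n}$. For an orbit $\Omega$ of $H$, let $H^\Omega$ be the induced group. Discard the following large primes $p$.
\begin{itemize}
\item Those for which $C_p$ is a composition factor of some $H^\Omega$ with $|\Omega|>n^{0.6}$. There are at most $n^{0.4}$ such orbits, each with at most $\log n$ components. An affine component has order at most $n^{1+\log n}$. So there are $O(n^{0.4}\log^3n)$ such primes.
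\item Those dividing some $|\AGL_e(r)|$ with $e\ge2$ and $r^e\le n^{0.6}$. There are $O(n^{0.3}\log^3n)$ of them.
\item Those $p\le Y$ for which $jp+1$ is prime for some $1\le j\le J$. By Brun's sieve \cite{HR}, there are $O_J(Y/\ln^2Y)$ of them.
\item Those $p>Y$. At most $n/Y$ of them divide $a$, and likewise for $b$.
\end{itemize}
The discarded primes contribute at most $(2/J+o(1))\sqrt{n\ln n}$ to $\ln(ab)$. Let $\mathcal P$ be the set of remaining large primes, and let $w(u)$ be the sum of the primes in $\mathcal P$ that divide $u$. We claim that
\begin{equation}\label{weight}
w(a)+w(b)\le(1+2/J)n.
\end{equation}

Let $\Omega_1,\Omega_2,\dots$ be the orbits of $H$. Let $F_i$ be the pointwise stabilizer of the first $i$ orbits, with $F_0=H$. Put $b_i=[F_{i-1}N:F_iN]$, so that $b=\prod b_i$. Let $a_i$ be the product of the primes $p\in\mathcal P$ dividing $a$ for which $\Omega_i$ is the first orbit on which $x^{a/p}$ acts nontrivially. Then $a_i$ divides $[N\cap F_{i-1}:N\cap F_i]$, so $a_ib_i$ divides $[F_{i-1}:F_i]$. The group $F_{i-1}/F_i$ is normal in $H^{\Omega_i}$ and has a cyclic quotient of order $b_i$. It suffices to show that $w(a_i)+w(b_i)\le(1+2/J)|\Omega_i|$.

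If $w(b_i)=0$, this holds because $a_i$ divides the order of $x$ on $\Omega_i$. Otherwise $H^{\Omega_i}$ has a composition factor $C_p$ with $p\in\mathcal P$. Hence $|\Omega_i|\le n^{0.6}$, one component lies in $\AGL_1(r)$ for a large prime $r$, and the other components have degree less than $n^{0.1}$. So the only large primes that can divide $a_ib_i$ are $r$ and at most one divisor $r'$ of $r-1$. If $r'\in\mathcal P$, then $r'<r/J$, and $r'$ contributes at most $2|\Omega_i|/J$. The prime $r$ contributes at most $|\Omega_i|$: either $|\Omega_i|\ge2r$, or $|\Omega_i|=r$ and $r^2\nmid a_ib_i$. This proves \eqref{weight}.

Put $z=\sqrt{(n\ln n)/2}$ and $\beta=(\ln z)/z$. For large $n$, the number $\ln p-\beta p$ is nonnegative for $p\le z$ and negative for $p>z$. We have $\beta n\sim z$, and the prime number theorem gives $\sum_{p\le z}\ln p\sim z$ and $\sum_{p\le z}p\sim n/2$. By \eqref{weight}, the contribution of $\mathcal P$ to $\ln(ab)$ is at most
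\[
\beta(1+2/J)n+2\sum_{p\le z}(\ln p-\beta p)=(2+2/J+o(1))z.
\]
As $J$ is arbitrary, $\ln(ab)\le(\sqrt2+o(1))\sqrt{n\ln n}$. \qed

{\bf Proof of Theorem \ref{sym}.} Let $T$ be a non-abelian simple section of $S_n$. Write it as a quotient of a permutation group of least possible degree. That group is transitive, since otherwise $T$ would be a composition factor of the group induced on one orbit. Helfgott and Seress \cite{HS} proved that transitive groups of degree at most $n$ have diameter at most $\exp(O(\log^4n\log\log n))$. Hence $L(G)\le\exp((\log n)^{O(1)})$ for $G=S_n$ and $G=A_n$.

Since $g(n)/2\le\m(G)\le g(n)$, Landau's estimate gives $L(G)=\m(G)^{o(1)}$. Lemma \ref{nusym} gives $\nu(G)\le\m(G)^{1/\sqrt2+o(1)}$. Now apply Theorem \ref{main}. \qed

We turn to a simple group $G$ of Lie type in characteristic $p$, and refer to \cite{MT} for the general theory. We have $G=(\mathbf G^F)'$, where $\mathbf G$ is an adjoint simple algebraic group of rank $r$, with Weyl group $W$, and $F$ is a Steinberg endomorphism. Let $q$ be the common absolute value of the eigenvalues of $F$ on the character lattice of an $F$-stable maximal torus. Until the end of the proof of Theorem \ref{lie}, implied constants depend only on $r$. We have $p\ll q$, and an $F$-stable torus of dimension $s$ has at most $(q+1)^s$ points fixed by $F$.

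The adjoint representation embeds $G$ in $\mathrm{GL}_d(\overline{\mathbb F}_p)$ with $d\ll1$. By the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}, every $H\le G$ has normal subgroups $\Gamma_3\le\Gamma_2\le\Gamma_1$ such that $[H:\Gamma_1]\ll1$, the group $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$, the group $\Gamma_2/\Gamma_3$ is abelian of order prime to $p$, and $\Gamma_3$ is a $p$-group.

\begin{lem}\label{nulie}
We have $\nu(G)^2\ll pq^r$.
\end{lem}

\pf Let $N\trianglelefteq H\le G$ with $H/N$ cyclic of order $b$, and let $x\in N$ have order $a$. Let $a',b'$ be the parts of $a,b$ prime to $p$. A unipotent element of $\mathrm{GL}_d$ has order less than $pd$, so $a\ll pa'$ and $b\ll pb'$.

Take $\Gamma_1,\Gamma_2,\Gamma_3$ as above, and a complement $A$ to $\Gamma_3$ in $\Gamma_2$. The Frattini argument gives $H=\Gamma_3N_H(A)$. Since $A$ is diagonalizable, $[N_H(A):C_H(A)]\le d!$. After intersecting $\Gamma_1$ with the centralizer of $\Gamma_2/\Gamma_3$, we may thus assume that $\Gamma_2/\Gamma_3$ is central in $\Gamma_1/\Gamma_3$. The group $\Gamma_1/\Gamma_2$ is still semisimple and $H/N$ is abelian. So $\Gamma_1\le\Gamma_2N$, and $[H:\Gamma_2N]\ll1$.

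Let $x_1$ generate the part of $\langle x\rangle\cap\Gamma_1$ prime to $p$. Then $\Gamma_2\langle x_1\rangle/\Gamma_3$ is abelian of order prime to $p$. Choose a complement $D$ to $\Gamma_3$ in $\Gamma_2\langle x_1\rangle$ that contains $x_1$. We have
\[
|D|=|D\cap N|\,|DN/N|\gg a'b'.
\]
An abelian subgroup of $\mathbf G^F$ of order prime to $p$ normalizes an $F$-stable maximal torus \cite[II, 5.16]{SS}. Let $\mathbf T$ be such a torus for $D$, and put $D_0=D\cap\mathbf T$. Then $[D:D_0]\le|W|$, so $a'b'\ll|D_0|\ll q^r$. If $p\le|W|$ or $\Gamma_3\le N$, then $b\ll b'$ and we are done.

Otherwise $D$ acts trivially on the nontrivial group $\Gamma_3/(\Gamma_3\cap N)$. By coprime action, $D$ centralizes an element of order $p$. The component group of $C_{\mathbf G}(D_0)$ is a section of $W$, so this element lies in the identity component $\mathbf C$. The group $\mathbf C$ is $F$-stable and reductive, and is generated by $\mathbf T$ and the root subgroups for the roots that are trivial on $D_0$. As $\mathbf C\ne\mathbf T$, there is at least one such root.

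The centre of $\mathbf C$ contains $D_0$ and is the intersection of the kernels of these roots. It has boundedly many components, and its identity component is an $F$-stable torus of dimension at most $r-1$. Therefore $|D_0|\ll q^{r-1}$, and $ab\ll p^2q^{r-1}\ll pq^r$. \qed

{\bf Proof of Theorem \ref{lie}.} We have $\m(G)\gg q^r$. Indeed, up to bounded factors, the standard tori give cyclic subgroups of the following orders: $(q^{r+1}-\epsilon^{r+1})/(q-\epsilon)$ in types $A_r$ and ${}^2A_r$, with $\epsilon=1$ and $-1$ respectively; $q^r-1$ in types $B_r$, $C_r$, $D_r$, $E_7$; $q^r+1$ in type ${}^2D_r$; and the cyclotomic values $\Phi_6,\Phi_{12},\Phi_{12},\Phi_9,\Phi_{18},\Phi_{30}$ at $q$ in types $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_8$. The Suzuki and Ree groups also have cyclic maximal tori.

Since $G$ is not $\PSL_2(p)$, either $r\ge2$ or $q\ge p^2$. Hence $p\ll q^{r/2}$, and Lemma \ref{nulie} gives $\nu(G)\ll\m(G)^{3/4}$.

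By the Larsen--Pink theorem, a non-abelian simple section of $G$ has bounded order or is of Lie type in characteristic $p$. In the second case its rank is bounded, since its Sylow $p$-subgroups have nilpotency class less than $d$. Simple groups $T$ of Lie type of bounded rank have diameter $(\log|T|)^{O(1)}$ \cite{BGT,PS}. Thus $L(G)\le\exp(O((\log\log|G|)^2))=\m(G)^{o(1)}$, and Theorem \ref{main} applies. \qed

For $G=\PSL_2(p)$ the parameter $\nu(G)$ has the same order of magnitude as $\m(G)$, so we use the lemmas of Section 2 directly.

\medskip
{\bf Proof of Theorem \ref{psl}.} Put $G=\PSL_2(p)$, $\ell=\log|G|$ and $k=(p-1)/2$. A Borel subgroup $B$ has a normal subgroup $U$ of order $p$. The quotient $B/U$ is cyclic of order $k$ and acts faithfully on $U$, and every element of $B\setminus U$ has order dividing $k$. If $u$ generates $U$, $tU$ generates $B/U$ and $w\notin B$, then $u^{[p-1]}\bd t^{[k-1]}\bd w$ is product-one free. So $\dd(G)\ge3k$.

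Suppose that $p$ is large and that $S$ is product-one free of length $3k+1$. By Helfgott's theorem \cite{He}, $\diam(G)\le(\log p)^{O(1)}$. Lemmas \ref{blocks} and \ref{few} then put all but $o(p)$ terms of $S$ in a proper subgroup. By Dickson's classification, a proper subgroup lies in a Borel subgroup or has order at most $\max\{p+1,60\}$. The second alternative is impossible, as $\dd(H)<|H|$ for every group $H$. So all but $o(p)$ terms lie in a Borel subgroup $B$. Let $S_1$ consist of the terms in $U$, and $S_2$ of those in $B\setminus U$.

\medskip
{\bf Claim 5:} If $U\le H\le B$, $[H:U]\ge3$ and $X$ generates $H$, then every element of $H'=U$ has $X$-length $O(\sqrt p\log p)$.

Some commutator $u$ of two elements of $X$ generates $U$. Some $x\in X$ acts on $U\cong\mathbb F_p$ as multiplication by $\mu\ne\pm1$. By Thue's lemma, $\mu\equiv y/z\pmod p$ for coprime nonzero integers $y,z$ of absolute value less than $\sqrt p$. Inverting $x$ if necessary, we may assume that $y>|z|$.

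Every integer $n$ with $|n|\le y^{j+1}$ has the form $\sum_{i=0}^jc_iy^iz^{j-i}$ with $|c_i|\le y$. This is clear for $j=0$. For $j\ge1$, choose $c_0$ with $|c_0|<y$, $c_0z^j\equiv n\pmod y$ and $c_0z^jn\ge0$, and apply induction to $(n-c_0z^j)/y$. Taking $j=\lceil\log p\rceil$ and dividing by $z^j$, we see that every element of $U$ is a product $\prod_{i=0}^jx^iu^{c_i}x^{-i}$ with $|c_i|<\sqrt p$. This proves the claim.

\medskip
{\bf Claim 6:} $|S_2|\le k+o(p)$.

Put $\Delta=\sqrt p\log^2p$ and $K=2\lceil12\Delta\ell^2\rceil$, so that $K\ell^2=o(p)$. Any group $H$ obtained by applying Lemma \ref{blocks}, with $K$ blocks, to a subsequence of $S_2$ is cyclic of order dividing $k$ or is as in Claim 5. Indeed, $H\ne U$ because the terms lie outside $U$, and the dihedral group of order $2p$ is excluded by Lemma \ref{refl}.

Apply this first to the terms of order at most $\sqrt p$. Each block $X$ has $\diam(H/H',X)\le\ell\sqrt p$, so $\diam(H,X)\le\Delta$. By Lemma \ref{few}, $H=1$, and there are $o(p)$ such terms.

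Now apply it to the other terms of $S_2$. If $H$ is cyclic, it contains fewer than $k$ of them. Otherwise let $\mathcal C$ be the set of cyclic subgroups of $H$ whose order exceeds $\sqrt p$ and divides $k$. Then $|H/H'C|<\sqrt p$ for $C\in\mathcal C$. Divide the $K$ blocks equally between $R_1$ and $R_2$. By Claim 5 and Lemmas \ref{cover} and \ref{cross}, fewer than $k$ further terms lie in $H$. This proves the claim.

\medskip
Since $|S_1|\le2k$ and $|S_1|+|S_2|\ge3k-o(p)$, it follows that
\[
|S_1|=2k-o(p)\qquad\text{and}\qquad|S_2|\ge k-o(p).
\]

We use a standard insertion argument (compare \cite[Section 2]{Qu}). Consider a word over $B$ whose partial products, including the empty one, lie in at least $e$ cosets of $U$. A term of $S_1$ can be omitted or inserted at any position, and this multiplies the value of the word by one of at least $e+1$ different elements of $U$. The choices for different terms are independent, since $U$ is abelian. By the Cauchy--Davenport theorem, any $\lceil(p-1)/e\rceil$ terms of $S_1$ allow us to reach every element of the $U$-coset of the word.

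Every nonempty word in terms of $S_2$ allows $e=2$, and $|S_1|\ge k$. Hence the image of $S_2$ in $B/U$ is product-one free. This has two consequences. First, $|S_1|+|S_2|\le3k-1$, so $S$ has two terms $w_1,w_2$ outside $B$. Second, by \cite{BEN}, a product-one free sequence of length $l>k/2$ over $C_k$ has a term of multiplicity at least $2l-k+1$. So one coset $tU$ contains $k-o(p)$ terms of $S_2$. Its order in $B/U$ exceeds $k/2$, so it generates $B/U$.

As $G\setminus B$ is a single double coset of $B$, there are $b_1,b_2\in B$ with $w_1b_1w_2b_2=1$. Choose integers $i,j\ge2$ with $i+j\le k/2+4$ and $t^{i-j}U=b_1b_2^{-1}U$. The group $B\cap w_1^{-1}Bw_1$ is the stabilizer of two points of the projective line, and is a complement to $U$. Choose $s$ in it with $sb_1\in t^iU$, and put $s'=w_1sw_1^{-1}\in B$. The multipliers of $s$ at the two points are reciprocal, so $s'\in s^{-1}U$. Therefore $b_2s'^{-1}\in t^jU$, and
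\[
w_1(sb_1)w_2(b_2s'^{-1})=s'(w_1b_1w_2b_2)s'^{-1}=1.
\]

Take two disjoint words consisting of $i$ and $j$ terms of $S_2$ in $tU$. Both allow $e=3$, and $|S_1|\ge2\lceil(p-1)/3\rceil$. By insertion, $sb_1$ and $b_2s'^{-1}$ are products of disjoint subsequences of $S_1\bd S_2$. Together with $w_1$ and $w_2$ they give a product-one subsequence of $S$. This contradiction shows that $\dd(G)=3k$. \qed

\end{document}
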